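\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\gl}{\ensuremath{\mathsf{GL}}}
\newcommand{\glc}{\ensuremath{\mathsf{GL}^\circ}}
\newcommand{\js}{\mathsf{js}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\sugr}[2]{{#1{\downarrow}#2}}
\newcommand{\tupel}[1]{\langle #1\rangle}

\title{Cutting Cycles in L\"ob's Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Visser's theorem that \glc, L\"ob's Logic on cyclic
syntax, is synonymous with the ordinary logic \gl\ via the de Jongh-Sambin algorithm.
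One induction compares the output of the algorithm with a hypothetical solution of the equations
that a cyclic formula presents. When we take the output itself as the hypothetical solution,
L\"ob's Rule removes the hypothesis. Thus the same induction yields both the uniqueness and the
existence of solutions. The argument is syntactic and presupposes no case of the
fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}
A cyclic modal formula is a finite graph, labelled like a parse tree, in which every cycle passes
through a box. In \cite{Visser}, Visser develops provability logic for such formulas. His main
result concerns \glc, the cyclic form of L\"ob's Logic \gl: a version of the de Jongh-Sambin algorithm
interprets \glc\ in \gl, and this interpretation forms a synonymy with the inclusion of \gl\ in \glc.
We give a simpler proof of this theorem, for the same algorithm.

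A cyclic formula presents a system of equations, one for each vertex. The difficulty is to show
that the algorithm solves this system in \gl. Visser does so by a double induction, on the number of
cycles and on the distance to a box that lies on a cycle. Its main step draws on de Jongh's explicit fixed point
for a boxed formula, on the commutation of the algorithm with substitution, and on an internalised
form of a separately proved uniqueness theorem.

He also points out a second route to the synonymy, through the classical fixed point theorem.
The short textbook version of that route has three stages. One proves the substitution lemma,
which gives the fixed point $\Box\phi(\top)$ of $\Box\phi(p)$. One then solves systems by
eliminating one unknown after another. Finally, one proves that solutions are unique.
See \cite{Smorynski} for these ingredients. To recover Visser's full result, one must still
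relate the solution so obtained to his algorithm.

We replace all of these steps by one induction, Lemma~\ref{comparison}. The algorithm unravels
the graph and writes $\top$ wherever a branch meets a box for the second time. The lemma says that,
if an assignment $T$ satisfies the equations and the boxes passed so far are true according to $T$, then
the unravelling agrees with $T$. This gives uniqueness. At a box, the proof needs the equations
only in boxed form. So, if we let $T$ be the output of the algorithm and $C$ the conjunction of its
equations, we obtain $\vdash\Box C\to C$. By L\"ob's Rule, this gives existence.

The ideas have a history. Replacing boxed subformulas by $\top$, one at a time, goes back
to Sambin \cite{Sambin}. The argument closest to ours is Reidhaar-Olson's proof of the fixed point theorem
\cite{RO}, also presented in \cite[Chapter 8]{Boolos}. It treats a single equation by means of Kripke models,
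and part~(i) of Lemma~\ref{comparison} can be seen as a syntactic counterpart, for graphs, of its
inductive step. Lindstr\"om \cite{Lindstrom} gives another short proof of the fixed point theorem and uses it
to verify Sambin's algorithm. The passage from uniqueness to existence by L\"ob's Rule is known
from the proof via Beth's Theorem \cite{SmorynskiBeth}. Carrying along a growing set of boxed assumptions
is the device that turns Shamkanov's circular proofs into ordinary ones; see \cite{Shamkanov} and,
for a recent use, \cite{SMS}. Our contribution is to apply these ideas to the whole graph at once.
Then no unknown has to be eliminated, and we need neither a substitution lemma for equivalents nor a
completeness theorem.

\subsection{Plan of the Paper}
Section~\ref{syntax} describes the formulas and the algorithm, and Section~\ref{logics}
the two logics and the notion of synonymy. The proof is in Section~\ref{main}.
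Visser's result is the combination of Theorems~\ref{local} and~\ref{synonymy}.

\subsection{Prerequisites}
We assume only the ability to reason in the modal logic $\mathsf K$.
We take our definitions from \cite{Visser} and repeat them below. No result from that
paper is used.

\section{Syntax}\label{syntax}
In Subsection~\ref{formulas}, we fix our notation for cyclic formulas. In
Subsection~\ref{unravel}, we define the algorithm and check that it is Visser's.

\subsection{Formulas}\label{formulas}
The \emph{labels} are $\top$, $\bot$ and the propositional variables, of arity $0$;
$\neg$ and $\Box$, of arity $1$; and $\wedge$, $\vee$ and $\to$, of arity $2$.
A \emph{formula} $\phi$ consists of a finite set $V_\phi$ of vertices, a root $r$ and, for each
vertex $a$, a label $\lambda_a$ and successors $S_0a,\dots,S_{n-1}a$, where $n$ is the arity
of $\lambda_a$. Every vertex must be reachable from $r$, and every cycle must meet the
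set $B_\phi$ of \emph{boxes}, i.e., of vertices labelled $\Box$. Isomorphic formulas are identified.
We write $\mathbb L^\circ$ for the set of all formulas and $\mathbb L$ for the set of acyclic ones.

We use three operations.
\begin{itemize}
\item
$\sugr\phi a$ is the part of $\phi$ reachable from $a$, with $a$ as its root.
\item
For an $n$-ary label $\mathfrak a$, the formula $\mathfrak a(\phi_0,\dots,\phi_{n-1})$ has a new root,
labelled $\mathfrak a$, whose successors are the roots of disjoint copies of the $\phi_i$.
We use the customary infix notation, and $\iff$ is an abbreviation.
\item
Let $\sigma$ map finitely many variables $q$ to formulas $q\sigma$. We obtain $\phi\sigma$ by
replacing, for each such $q$, the vertices of $\phi$ labelled $q$ by the root of a disjoint copy of $q\sigma$.
\end{itemize}

A \emph{bisimulation} between two formulas is a relation between their vertices such that related vertices
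have the same label and, for each $i$, related $i$-th successors. We write $\phi\simeq\psi$ if some
bisimulation relates the roots. For example, relating each copied vertex to its original, and the new root to $a$, we find:
\begin{equation}\label{unfold}
\sugr\phi a\;\simeq\;\lambda_a(\sugr\phi{S_0a},\dots,\sugr\phi{S_{n-1}a}).
\end{equation}
Acyclic formulas are bisimilar precisely when they unravel to the same parse tree. So $\mathbb L$,
modulo $\simeq$, is the usual modal language.

\subsection{Truncated Unravelling}\label{unravel}
Fix a formula $\phi$ and let $B:=B_\phi$. For $X\subseteq B$ and $a\in V_\phi$, we define
$\un_X(a)\in\mathbb L$ as follows. The set $X$ records the boxes that we have already passed.
\[
\un_X(a):=
\begin{cases}
\lambda_a(\un_X(S_0a),\dots,\un_X(S_{n-1}a)) & \text{if } a\notin B,\\
\top & \text{if } a\in X,\\
\Box\,\un_{X\cup\{a\}}(S_0a) & \text{if } a\in B\setminus X.
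\end{cases}
\]
The recursion terminates: the third clause can be used at most $|B|$ times on a branch, and
the first clause cannot be repeated forever, since every cycle meets $B$.
We write $\un^\phi_X(a)$ when $\phi$ needs to be displayed, and we put
\[\js(\phi):=\un^\phi_\varnothing(r).\]
For example, the G\"odel sentence is the cycle of length two with labels $\neg$, at the root, and $\Box$.
Its value under $\js$ is the consistency statement $\neg\Box\neg\top$.

The definition is \emph{local}: $\un^\phi_X(a)$ depends only on $\sugr\phi a$ and on those elements of $X$ that
lie in $\sugr\phi a$.

\begin{lemma}\label{subst}
We have $\js(\phi\sigma)\simeq\js(\phi)(\js\circ\sigma)$ and, for every label $\mathfrak a$,
\[\js(\mathfrak a(\phi_0,\dots,\phi_{n-1}))\simeq\mathfrak a(\js(\phi_0),\dots,\js(\phi_{n-1})).\]
\end{lemma}

\begin{proof}
For $X\subseteq B_\phi$ and $a\in V_\phi$, we have
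$\un^{\phi\sigma}_X(a)\simeq\un^\phi_X(a)(\js\circ\sigma)$, where, on the left, $a$ stands for its image in $\phi\sigma$.
Indeed, if $a$ is labelled by a variable $q$ in the domain of $\sigma$, both sides are $\js(q\sigma)$, by locality.
At all other vertices, the two sides follow the same clause of the recursion.
This gives the first claim. The second is the special case $\phi=\mathfrak a(p_0,\dots,p_{n-1})$,
with distinct variables $p_i$ and $p_i\sigma=\phi_i$.
\end{proof}

\begin{remark}\label{same}
In \cite[Subsection 4.4]{Visser}, the algorithm is a function $\js^\star(\phi,a)$, defined by a recursion with two
clauses, and $\js(\phi)$ is its value at the root. We check that $\un^\phi_\varnothing(a)$ obeys both clauses, so that
$\js^\star(\phi,a)=\un^\phi_\varnothing(a)$.

The first clause says that $\js^\star(\phi,\cdot)$ commutes with the label of $a$, unless $a$ is a box on a cycle.
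For $a\notin B$, this is our definition. If $a$ is a box on no cycle, then it is not reachable from
$S_0a$, so $\un_{\{a\}}(S_0a)=\un_\varnothing(S_0a)$ by locality.

The second clause says that, for a box $a$ on a cycle, $\js^\star(\phi,a)=\js^\star(\psi,a)$, where $\psi$ is
$\sugr\phi a$ with all arrows into $a$ redirected to a new vertex labelled $\top$. The computations of
$\un^\phi_\varnothing(a)$ and $\un^\psi_\varnothing(a)$ both begin by writing $\Box$ and putting $a$ into $X$.
After that, they can differ only at a redirected arrow, and there both write $\top$.
\end{remark}

\section{L\"ob's Logic on Two Languages}\label{logics}
We introduce the logics in Subsection~\ref{axioms} and the means of comparing them in Subsection~\ref{interp}.

\subsection{Axioms and Rules}\label{axioms}
The logics \glc\ and \gl\ have the languages $\mathbb L^\circ$ and $\mathbb L$, respectively. In its
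own language, each has the following axioms and rules.
\begin{itemize}
\item
The propositional tautologies, read as schemes, and $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$.
\item
Principle 4: $\Box\phi\to\Box\Box\phi$.
\item
The bisimulation axioms: $\phi\iff\psi$, whenever $\phi\simeq\psi$.
\item
Modus ponens, necessitation, and L\"ob's Rule: from $\Box\phi\to\phi$, infer $\phi$.
\end{itemize}
From now on, $\Lambda$ is either of these logics. For finite $\Gamma$, we write $\Gamma\vdash\phi$ for
$\Lambda\vdash\bigwedge\Gamma\to\phi$. The next lemma isolates the modal reasoning that we need at a box.

\begin{lemma}\label{step}
If $\eta,\Box\beta\vdash\alpha\iff\beta$, then $\Box\eta\vdash\Box\alpha\iff\Box\beta$.
\end{lemma}

\begin{proof}
We first recall why L\"ob's Principle $\theta:=\Box(\Box\beta\to\beta)\to\Box\beta$ is provable.
From $\Box\theta$ and $\Box(\Box\beta\to\beta)$, we get $\Box\Box\beta$, using 4, and then $\Box\beta$.
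So $\Box\theta\vdash\theta$, and L\"ob's Rule gives $\vdash\theta$.

By assumption, $\eta,\alpha\vdash\Box\beta\to\beta$. Hence $\Box\eta,\Box\alpha\vdash\Box(\Box\beta\to\beta)$ and,
by $\theta$, we have $\Box\eta,\Box\alpha\vdash\Box\beta$.
Also by assumption, $\eta,\Box\beta,\beta\vdash\alpha$. Hence $\Box\eta,\Box\Box\beta,\Box\beta\vdash\Box\alpha$ and,
by 4, we have $\Box\eta,\Box\beta\vdash\Box\alpha$.
\end{proof}

\subsection{Translations and Interpretations}\label{interp}
Let $\phi\in\mathbb L^\circ$ and let $T$ be any function from $V_\phi$ to the language of $\Lambda$.
The conjunction of the \emph{equations} of $\phi$ for $T$ is
\[C_T:=\bigwedge_{a\in V_\phi}\bigl(T(a)\iff\lambda_a(T(S_0a),\dots,T(S_{n-1}a))\bigr).\]
We call $T$ a \emph{local translation} of $\phi$ into $\Lambda$ if $\Lambda\vdash C_T$.

An \emph{$\ell$-interpretation} of $\Lambda$ in $\Lambda'$ is a function $G$ between their languages that
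sends theorems to theorems and that commutes, up to $\Lambda'$-provable equivalence, with all labels,
including the variables, and with substitution. The last condition means that
$\Lambda'\vdash G(\phi\sigma)\iff G(\phi)(G\circ\sigma)$.
Two $\ell$-interpretations, $G$ of $\Lambda$ in $\Lambda'$ and $G'$ of $\Lambda'$ in $\Lambda$, form an
\emph{$\ell$-synonymy} if $\Lambda\vdash G'(G(\phi))\iff\phi$ and $\Lambda'\vdash G(G'(\psi))\iff\psi$, for all
$\phi$ and $\psi$ in the respective languages.

\section{The Synonymy}\label{main}
Subsection~\ref{solve} contains the heart of the proof: the algorithm yields a local translation, and there is
essentially no other. In Subsection~\ref{harvest}, we derive the synonymy from this.

\subsection{Solving the Equations}\label{solve}
Fix $\phi\in\mathbb L^\circ$, with set of boxes $B$, and an arbitrary function $T$ from $V_\phi$ to the
language of $\Lambda$. We do not assume that $C_T$ is provable. For $X\subseteq B$, let
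\[H_X:=C_T\wedge\Box C_T\wedge\bigwedge_{x\in X}\Box T(S_0x).\]
By 4, we have $H_X\vdash\Box H_X$.

\begin{lemma}\label{comparison}
For all $X\subseteq B$ and $a\in V_\phi$, we have:
\begin{enumerate}[\upshape i.]
\item
$H_X\vdash\un_X(a)\iff T(a)$.
\item
If $a\in B\setminus X$, then $\Box H_X\vdash\un_X(a)\iff\Box T(S_0a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the recursion that defines $\un_X(a)$.

Suppose $a\notin B$. By the induction hypothesis for the successors of $a$ and propositional logic,
$H_X\vdash\un_X(a)\iff\lambda_a(T(S_0a),\dots,T(S_{n-1}a))$. The equation for $a$ in $C_T$ gives (i).

Suppose $a\in X$. Then $\un_X(a)=\top$. Moreover, $\Box T(S_0a)$ is a conjunct of $H_X$, so
the equation for $a$ gives $H_X\vdash T(a)$.

Suppose $a\in B\setminus X$ and let $b:=S_0a$. The induction hypothesis for $X\cup\{a\}$ and $b$ reads:
\[H_X,\;\Box T(b)\;\vdash\;\un_{X\cup\{a\}}(b)\iff T(b).\]
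By Lemma~\ref{step}, it follows that:
\[\Box H_X\;\vdash\;\Box\,\un_{X\cup\{a\}}(b)\iff\Box T(b).\]
This is (ii). Since $H_X$ implies both $\Box H_X$ and the equation $T(a)\iff\Box T(b)$, we also have (i).
\end{proof}

\begin{theorem}\label{local}
Let $\phi\in\mathbb L^\circ$.
\begin{enumerate}[\upshape i.]
\item
$\un^\phi_\varnothing$ is a local translation of $\phi$ into \gl.
\item
If $T$ is a local translation of $\phi$ into $\Lambda$, then $\Lambda\vdash\un^\phi_\varnothing(a)\iff T(a)$,
for all $a\in V_\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (i): We take $\Lambda:=\gl$ and $T:=\un_\varnothing$. For $a\notin B$, the two sides of the equation for $a$ are
identical. For $a\in B$, the equation is $\un_\varnothing(a)\iff\Box T(S_0a)$, and this follows from
$\Box H_\varnothing$ by Lemma~\ref{comparison}(ii). By 4, we have $\Box C_T\vdash\Box H_\varnothing$.
So $\Box C_T\vdash C_T$, and L\"ob's Rule gives $\vdash C_T$.

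Ad (ii): Since $\vdash C_T$, we have $\vdash H_\varnothing$. Now apply Lemma~\ref{comparison}(i).
\end{proof}

\subsection{From Solutions to Interpretations}\label{harvest}
We apply Theorem~\ref{local} to some evident local translations.

\begin{corollary}\label{two}
\leavevmode
\begin{enumerate}[\upshape i.]
\item
If $\phi$ is in the language of $\Lambda$, then $\Lambda\vdash\js(\phi)\iff\phi$.
\item
If $\phi\simeq\psi$, then $\gl\vdash\js(\phi)\iff\js(\psi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Ad (i): By \eqref{unfold} and the bisimulation axioms, $a\mapsto\sugr\phi a$ is a local translation of
$\phi$ into $\Lambda$. Apply Theorem~\ref{local}(ii) at the root.

Ad (ii): Consider a bisimulation that relates the roots. Give each related pair $\tupel{a,b}$ the common label of $a$
and $b$, and the successors $\tupel{S_ia,S_ib}$. Let $\rho$ be the part of this graph that is reachable from the pair of roots.
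A cycle in $\rho$ projects to a closed path in $\phi$, so it contains a box. Thus, $\rho$ is a formula.
By Theorem~\ref{local}(i) for $\phi$ and for $\psi$, both $\tupel{a,b}\mapsto\un^\phi_\varnothing(a)$ and
$\tupel{a,b}\mapsto\un^\psi_\varnothing(b)$ are local translations of $\rho$ into \gl.
By Theorem~\ref{local}(ii), both $\js(\phi)$ and $\js(\psi)$ are \gl-provably equivalent to $\js(\rho)$.
\end{proof}

\begin{theorem}[Visser]\label{synonymy}
The function $\js$ is an $\ell$-interpretation of \glc\ in \gl. Together with the inclusion of $\mathbb L$ in
$\mathbb L^\circ$, it forms an $\ell$-synonymy.
\end{theorem}

\begin{proof}
By Lemma~\ref{subst}, $\js$ commutes with the labels and with substitution. It sends the bisimulation axioms
to theorems of \gl, by Corollary~\ref{two}(ii). The other axioms and the rules of \glc\ are schemes that \gl\ shares, so, up to
$\simeq$, their instances are sent to instances of the same schemes. Hence $\js$ sends theorems to theorems.

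The inclusion is an $\ell$-interpretation, since every \gl-proof is a \glc-proof. The two conditions for
a synonymy are Corollary~\ref{two}(i) for $\Lambda=\glc$ and for $\Lambda=\gl$.
\end{proof}

In particular, \glc\ is conservative over \gl: if $\phi$ is acyclic and $\glc\vdash\phi$, then \gl\ proves
$\js(\phi)$ and, hence, $\phi$.

\begin{remark}
The existence of explicit fixed points in \gl\ is a consequence. Suppose $\phi\in\mathbb L$ and every path from the root to
a vertex labelled $p$ meets a box. Let $\digamma p.\phi$ result from deleting the vertices labelled $p$ and redirecting their incoming
arrows to the root. Then $\digamma p.\phi\simeq\phi[p:\digamma p.\phi]$, by relating each vertex to its copies.
The formula $\delta:=\js(\digamma p.\phi)$ does not contain $p$, and $\js(\phi)\simeq\phi$, since no box is met twice.
So Corollary~\ref{two}(ii) and Lemma~\ref{subst} give $\gl\vdash\delta\iff\phi[p:\delta]$.
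\end{remark}

\begin{remark}
All the propositional reasoning above is intuitionistically valid. So Theorems~\ref{local} and~\ref{synonymy}
also hold for the intuitionistic versions of \gl\ and \glc. For the ordinary fixed point theorem, the
intuitionistic version is due to Sambin \cite{Sambin}.
\end{remark}

\end{document}
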